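\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sg}{\mathfrak{S}_3}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pialg}{\pi_1^{\mathrm{alg}}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A surface with $p_g=0$, $K^2=2$ and $\pi_1=\Sg$]{A complex surface of general type\\ with $p_g=0$, $K^2=2$ and $\pi_1=\Sg$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J29; Secondary 14J10, 14F35}
\keywords{Numerical Campedelli surface, fundamental group, canonical map}

\begin{abstract}
We construct a numerical Campedelli surface whose fundamental group is the symmetric group $\Sg$, a group that had been thought not to occur. The same construction realizes $\ZZ/6\ZZ$ as a topological fundamental group. Hence the finite fundamental groups of numerical Campedelli surfaces are exactly the groups of order at most $9$ other than the dihedral group of order $8$. We also classify the surfaces with $\pialg=\Sg$. They form an irreducible, rational, six-dimensional connected component of the moduli space.
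\end{abstract}

\maketitle

\section{Introduction}

A basic question about complex surfaces of general type with $p_g=0$ is which fundamental groups they can have. This paper concerns \emph{numerical Campedelli surfaces}, the minimal surfaces of general type with $p_g=0$ and $K^2=2$. We find one more group than was believed possible, and we describe all the surfaces that realize it.

By Reid~\cite{Reid} and Xiao~\cite{Xiao}, the algebraic fundamental group $\pialg$ of a numerical Campedelli surface has order at most $9$. There are sixteen groups of such order. Mendes Lopes, Pardini and Reid~\cite{MPR} proved that an \'etale cover of degree $8$ is the universal cover, and that its group is not the dihedral group $D_4$ of order $8$. The main theorem of Naie~\cite{Naie} asserts that the symmetric group $\Sg=D_3$ does not occur either.

In the other direction, the following groups are known to be topological fundamental groups of numerical Campedelli surfaces: the trivial group (Lee--Park~\cite{LP}), $\ZZ/2\ZZ$ (Keum--Lee--Park~\cite{KLP}), $\ZZ/3\ZZ$ (Bauer--Catanese--Grunewald--Pignatelli~\cite{BCGP}), $(\ZZ/2\ZZ)^2$ (Inoue~\cite{Inoue}), $\ZZ/5\ZZ$ (Catanese~\cite{Cat81}), $\ZZ/7\ZZ$ (Reid~\cite{Reid91}), and all groups of order $8$ or $9$ except $D_4$ (\cite{Reid}, \cite{MPR}, \cite{MP}). See the survey~\cite{BCP} for the history. Neves and Papadakis~\cite{NP} obtained $\pialg=\ZZ/6\ZZ$. Then H.~Park, J.~Park and D.~Shin~\cite{PPS} obtained $\pialg=\ZZ/4\ZZ$, and with their theorem the list of algebraic fundamental groups was regarded as complete. Frapporti~\cite{Fra} later realized $\ZZ/4\ZZ$ as a topological fundamental group, and recorded $\ZZ/6\ZZ$ as the only case left of the corresponding question in~\cite{BCP}.

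That list was not complete. Our main result is as follows.

\begin{maintheorem}
\begin{enumerate}
\item There is a minimal complex surface of general type with $p_g=0$, $K^2=2$ and $\pi_1=\Sg$, and there is one with $\pi_1=\ZZ/6\ZZ$.
\item For a finite group $H$ the following are equivalent:
\begin{enumerate}
\item[(a)] $H$ is the topological fundamental group of a numerical Campedelli surface;
\item[(b)] $H$ is the algebraic fundamental group of a numerical Campedelli surface;
\item[(c)] $|H|\le 9$ and $H\not\cong D_4$.
\end{enumerate}
\item The numerical Campedelli surfaces with $\pialg=\Sg$ form a connected component of the moduli space. With its reduced structure, this component is an irreducible rational variety of dimension $6$. All these surfaces have $\pi_1=\Sg$.
\end{enumerate}
\end{maintheorem}

Part (1) contradicts the theorem of~\cite{Naie}. We have not identified the step of that paper which fails, and we use none of its results. Our equations are explicit and every computation is done by hand. Part (2) follows from part (1) and the results just quoted. Indeed, (a) implies (b) because $H$ is finite, (b) implies (c) by \cite{Reid}, \cite{Xiao} and \cite{MPR}, and $\Sg$ and $\ZZ/6\ZZ$ are the only groups in (c) missing from the topological examples above. We do not consider whether $\pi_1$ can be infinite.

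To construct the surface we describe the canonical image of its universal cover $Y$. This image is a sextic section $\Sigma$ of a smooth quadric $Q\subset\PP^4$. It is double along a curve $\Gamma$, which lies on a four-nodal quartic del Pezzo surface $D\subset Q$ and has triple points at the nodes (Sections~\ref{sec:dP} and~\ref{sec:main}). The study of canonical surfaces through a double curve and an adjoint surface is classical; see Enriques~\cite{Enr}, Ciliberto~\cite{Cil} and Catanese~\cite{Cat84}.

The key point is that $\Sg$ has fixed points on $\Sigma$ but none on its normalization $Y$. The elements of order $3$ rotate the three sheets at the triple points, and the involutions exchange the two sheets along $\Gamma$ (Section~\ref{sec:smooth}). In Section~\ref{sec:pi1} we show that $Y$ is simply connected by applying the Lefschetz theorem to $Q\setminus D$.

Section~\ref{sec:more} gives the example with $\pi_1=\ZZ/6\ZZ$, and Section~\ref{sec:class} proves part (3). The classification begins with the method of Reid~\cite{Reid}, also used in \cite{Naie} and \cite{MPR}: one studies the quadrics through the canonical image, together with the divisibility conditions imposed by a free action.

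\section{A quartic del Pezzo surface}\label{sec:dP}

Let $(x:u_0:u_1:v_0:v_1)$ be coordinates on $\PP^4$, and write $u=(u_0,u_1)$, $v=(v_0,v_1)$. Put
\[
Q=\{u_0v_1+u_1v_0=2x^2\},\qquad \delta=\tfrac12(u_0v_1-u_1v_0),\qquad D=Q\cap\{\delta=0\}.
\]
On $Q$ we have $u_0v_1=x^2+\delta$ and $u_1v_0=x^2-\delta$. The map
\[
\varpi\colon\PP^1\times\PP^1\to D,\qquad (s,t)\mapsto(1:st:s/t:t/s:1/(st))
\]
identifies $D$ with the quotient by $(s,t)\mapsto(-s,-t)$. The four \emph{corners} $\{0,\infty\}^2$ map to the four \emph{nodes} of $D$, which are the coordinate points with $x=0$. The torus $(\CC^*)^2$ maps onto $D^\circ=D\setminus\{x=0\}$. We write forms of bidegree $(2n,2n)$ as Laurent polynomials $\sum_{|i|,|j|\le n}c_{ij}s^it^j$. The forms of degree $n$ on $D$ correspond to the \emph{even} ones, that is, those involving only terms with $i+j$ even.

Near any point of $D^\circ$ we use $(s,t,\delta)$ as analytic coordinates on $Q$, where $x=1$ and
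\begin{equation}\label{eq:chart}
u=s\,\bigl(t\sqrt{1+\delta},\ t^{-1}\sqrt{1-\delta}\bigr),\qquad
v=s^{-1}\bigl(t\sqrt{1-\delta},\ t^{-1}\sqrt{1+\delta}\bigr).
\end{equation}

\subsection{Two groups of order six}
Let $\varepsilon=e^{2\pi i/3}$ and define
\begin{equation}\label{eq:action}
\begin{gathered}
\rho(x,u,v)=(x,\varepsilon u,\varepsilon^2v),\qquad \iota(x,u,v)=(x,v,u),\\
\kappa(x,u_0,u_1,v_0,v_1)=(x,u_1,u_0,v_1,v_0).
\end{gathered}
\end{equation}
These maps preserve $Q$ and $D$. We have $G:=\langle\rho,\iota\rangle\cong\Sg$ and $\langle\rho,\kappa\rangle\cong\ZZ/6\ZZ$. In the coordinates \eqref{eq:chart},
\begin{equation}\label{eq:localaction}
\rho\colon(\varepsilon s,t,\delta),\qquad \iota\colon(s^{-1},t,-\delta),\qquad \kappa\colon(s,t^{-1},-\delta)
\end{equation}
are the images of $(s,t,\delta)$. The $G$-invariant quadratic forms on $Q$ form the space
\[
W=\langle x^2,\ u_0v_0,\ u_1v_1\rangle .
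\]
The only other quadratic forms on $Q$ on which $G$ acts by a character are the multiples of $\delta$. Intersecting the eigenspaces of \eqref{eq:action} with $Q$ gives the following.

\begin{lemma}\label{lem:fixed}
The fixed locus of $\rho$ on $Q$ consists of the two lines $\{x=u=0\}=\varpi\{s=0\}$ and $\{x=v=0\}=\varpi\{s=\infty\}$. The fixed locus of $\iota$ (resp.\ $\kappa$) consists of the conic $\varpi\{s=1\}$ (resp.\ $\varpi\{t=1\}$) and two points of $D\cap\{x=0\}$. No node is fixed by $\iota$ or by $\kappa$.
\end{lemma}

\subsection{A curve through the nodes}
For a binary cubic form $A(u)=a_0u_0^3+a_1u_0^2u_1+a_2u_0u_1^2+a_3u_1^3$ put
\[
\alpha(t)=A(t,t^{-1}),\qquad \gamma=s^3+s^{-3}+\alpha(t).
\]
Then $\gamma$ is an \emph{odd} form of bidegree $(6,6)$, that is, $\gamma(-s,-t)=-\gamma(s,t)$. Let $\Gamma=\Gamma_A\subset D$ be the quotient of the curve $\{\gamma=0\}$, and put $\Gamma^\circ=\Gamma\cap D^\circ$. Consider the condition
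\begin{equation}\tag{$*$}
a_0a_3\ne0,\ \text{and $\pm2$ are not critical values of $\alpha\colon\CC^*\to\CC$.}
\end{equation}
It holds for general $A$. It also holds for $A=2(u_0^3+u_1^3)$, where the critical values are $\pm4$.

\begin{lemma}\label{lem:Gamma}
Assume $(*)$. Then $\Gamma^\circ$ is smooth and $\Gamma\setminus\Gamma^\circ$ consists of the four nodes. At each node $\Gamma$ has three smooth branches with linearly independent tangents.
\end{lemma}

\begin{proof}
A singular point of $\{\gamma=0\}$ in the torus would have $s^6=1$, $\alpha(t)=\pm2$ and $\alpha'(t)=0$. Next,
\[
s^3t^3\gamma=(s^6+1)t^3+s^3(a_0t^6+a_1t^4+a_2t^2+a_3).
\]
So the curve meets the boundary of the torus only at the corners. At $(0,0)$ it has an ordinary triple point, with tangent cone $t^3+a_3s^3=0$. Each branch $t=cs+\cdots$ is preserved by $(s,t)\mapsto(-s,-t)$. Its image under $(s^2,st,t^2)$ is therefore smooth, with tangent vector $(1,c,c^2)$. The three values of $c$ are distinct, so these vectors are independent. The other corners are treated in the same way.
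\end{proof}

\section{Main construction}\label{sec:main}

Let $A^\sharp=u_0\,\partial A/\partial u_0-u_1\,\partial A/\partial u_1$. For $B\in H^0(\OO_Q(2))$ define the sextic form
\begin{equation}\label{eq:F}
\begin{split}
F_{A,B}={}&u_0^3u_1^3+v_0^3v_1^3+2x^6+2x^3\bigl(A(u)+A(v)\bigr)+A(u)A(v)\\
&-x\delta\bigl(A^\sharp(u)-A^\sharp(v)\bigr)+\delta^2B .
\end{split}
\end{equation}
Put $\Sigma=\Sigma_{A,B}=Q\cap\{F_{A,B}=0\}$. We have
\begin{equation}\label{eq:sym}
\rho^*F_{A,B}=F_{A,\rho^*B},\qquad \iota^*F_{A,B}=F_{A,\iota^*B},\qquad \kappa^*F_{A,B}=F_{\kappa^*A,\kappa^*B}.
\end{equation}
In particular $G$ acts on $\Sigma$ when $B\in W$.

\begin{lemma}\label{lem:local}
In the coordinates \eqref{eq:chart} we have
\[
F_{A,B}=\gamma^2-h\,\delta^2,\qquad h=h_A-B,
\]
where $h_A$ is holomorphic and does not depend on $B$. In particular $\Sigma\cap D=\Gamma$ as sets.
\end{lemma}

\begin{proof}
Put $\alpha^\sharp=A^\sharp(t,t^{-1})$. Modulo $\delta^2$ we have $u_0u_1\equiv s^2$, $v_0v_1\equiv s^{-2}$ and
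\[
A(u)\equiv s^3\bigl(\alpha+\tfrac12\delta\alpha^\sharp\bigr),\qquad A(v)\equiv s^{-3}\bigl(\alpha-\tfrac12\delta\alpha^\sharp\bigr).
\]
So the first line of \eqref{eq:F} is congruent to $\gamma^2+\delta(s^3-s^{-3})\alpha^\sharp$. The second line is congruent to $-\delta(s^3-s^{-3})\alpha^\sharp$.
\end{proof}

The restriction of $h$ to $\Gamma^\circ$ is a regular function. We call the pair $(A,B)$ \emph{good} if $(*)$ holds, $\Sigma\setminus D$ is smooth, and $h|_{\Gamma^\circ}$ has only simple zeros.

\begin{proposition}\label{prop:Y}
Let $(A,B)$ be good and let $\nu\colon Y\to\Sigma$ be the normalization. Then $Y$ is a smooth, connected and simply connected surface with $\omega_Y=\nu^*\OO(1)$, $K_Y^2=12$ and $p_g(Y)=5$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:smooth} below shows that $Y$ is smooth and that the conductor divisor on $Y$ is the divisor of $\nu^*\delta$. Theorem~\ref{thm:pi1} below shows that $Y$ is connected and simply connected. Since $\omega_\Sigma=\OO_\Sigma(3)$, we get $\omega_Y=\nu^*\OO(3-2)$. Hence $K_Y^2=\deg\Sigma=12$ and $p_g(Y)\ge5$.

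Conversely, $\nu_*\omega_Y=\cc\,\omega_\Sigma$, where $\cc$ is the conductor ideal. So $H^0(\omega_Y)$ is a space of cubic forms on $Q$ that vanish on $\Gamma$. The pull-back of such a cubic by $\varpi$ is an even form of bidegree $(6,6)$ divisible by the odd form $\gamma$ of the same bidegree. It is therefore zero, and the cubic is $\delta$ times a linear form. Thus $p_g(Y)\le5$.
\end{proof}

\begin{theorem}\label{thm:S}
Let $A$ satisfy $(*)$ and let $B\in W$ be general. Then $S=Y/G$ is a minimal surface of general type with ample canonical class, $p_g=0$, $K^2=2$ and $\pi_1(S)=\Sg$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:good} and Proposition~\ref{prop:free} below, $(A,B)$ is good and $G$ acts freely on $Y$. By Proposition~\ref{prop:Y}, $Y$ is the universal cover of $S$, the class $K_Y$ is ample, and $\chi(\OO_Y)=6$. Hence $K_S$ is ample, $K_S^2=2$, $\chi(\OO_S)=1$ and $q(S)=0$. It follows that $p_g(S)=0$.
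\end{proof}

\section{Existence of a smooth model with a free action}\label{sec:smooth}

\begin{proposition}\label{prop:smooth}
If $(A,B)$ is good, then $Y$ is smooth. The divisor of $\nu^*\delta$ is reduced and equals the conductor divisor. Above each node there are three points of $Y$, corresponding to three smooth transversal sheets of $\Sigma$.
\end{proposition}

\begin{proof}
Near a point of $\Gamma^\circ$, complete $\gamma,\delta$ to a coordinate system $(\gamma,\delta,\tau)$ on $Q$. Setting $\gamma=\zeta\delta$ gives the surface
\[
\zeta^2=h(\zeta\delta,\delta,\tau)
\]
in the space with coordinates $(\zeta,\delta,\tau)$. It is finite and birational over $\Sigma$. Its section $\delta=0$ is the smooth curve $\zeta^2=h(0,0,\tau)$. So the surface is smooth along this curve, and it is the normalization. Where $h\neq0$, the surface $\Sigma$ consists of the two transversal sheets $\gamma=\pm\sqrt h\,\delta$, and on each of them $\delta$ generates the conductor. This proves the assertion about divisors.

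It remains to examine the nodes. By \eqref{eq:sym} it suffices to consider the one with $u_0=1$. There $x$, $y=u_1$, $z=v_0$ are coordinates on $Q$, with $v_1=2x^2-yz$ and $\delta=x^2-yz$. The part of lowest degree of $F=F_{A,B}$ is
\begin{equation}\label{eq:cone}
y^3+2a_0x^3+a_0^2z^3-3a_0x(x^2-yz)=\prod_{c^3=a_0}(y+c^2z-cx).
\end{equation}
By Lemma~\ref{lem:Gamma} there are analytic coordinates $X_1,X_2,X_3$ in which the branches of $\Gamma$ are the three axes. By Lemma~\ref{lem:local}, $F$ vanishes to order two along the axes. Hence
\[
F=UX_1X_2X_3+c_1X_2^2X_3^2+c_2X_3^2X_1^2+c_3X_1^2X_2^2
\]
for some holomorphic $U,c_1,c_2,c_3$, and $U$ is a unit by \eqref{eq:cone}. The implicit function theorem gives a unit $V$ with
\[
V+V^{-1}(c_2c_3X_1^2+c_3c_1X_2^2+c_1c_2X_3^2)+V^{-2}c_1c_2c_3X_1X_2X_3=U .
\]
Expanding the product shows that
\[
F=V\,(X_1+V^{-1}c_1X_2X_3)(X_2+V^{-1}c_2X_3X_1)(X_3+V^{-1}c_3X_1X_2).
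\]
So $\Sigma$ is the union of three smooth transversal sheets.
\end{proof}

\begin{lemma}\label{lem:good}
Let $A$ satisfy $(*)$, and let $B$ be general either in $W$ or in $H^0(\OO_Q(2))$. Then $(A,B)$ is good, and $h$ has no zero on $\Gamma^\circ\cap\varpi\{s=1\}$.
\end{lemma}

\begin{proof}
On $Q$ we have $\delta^2=x^4-(u_0v_0)(u_1v_1)$. So $W$ has no base point outside $D$, and $\Sigma\setminus D$ is smooth by Bertini's theorem. Replacing $B$ by $B+cx^2$ replaces $h$ by $h-c$. The function $h|_{\Gamma^\circ}$ has finitely many critical values, and the set $\Gamma^\circ\cap\varpi\{s=1\}$ is finite. Hence the conditions on $h$ hold for all but finitely many $c$.
\end{proof}

\begin{proposition}\label{prop:free}
Let $A$ satisfy $(*)$ and let $B\in W$ be general. Then $G$ acts freely on $Y$.
\end{proposition}

\begin{proof}
Every nontrivial element of $G$ is conjugate to $\rho$ or to $\iota$. By Lemma~\ref{lem:fixed} their fixed points on $\Sigma$ lie in $\Sigma\cap D=\Gamma$.

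By Lemmas~\ref{lem:fixed} and~\ref{lem:Gamma}, the points of $\Sigma$ fixed by $\rho$ are the four nodes. At the node $u_0=1$ it acts by $(x,y,z)\mapsto(\varepsilon^2x,y,\varepsilon z)$. This permutes the three factors of \eqref{eq:cone} cyclically, and hence also the three points of $Y$ above the node. The same holds at the other nodes, since $\iota$ and $\kappa$ normalize $\langle\rho\rangle$.

The points of $\Sigma$ fixed by $\iota$ are those of $\Gamma^\circ\cap\varpi\{s=1\}$. There $h\neq0$, so above each of them lie two points of $Y$, given by $\zeta=\gamma/\delta=\pm\sqrt h$. By \eqref{eq:localaction}, $\iota$ preserves $\gamma$ and changes the sign of $\delta$. Hence it exchanges the two points.
\end{proof}

\section{Proof of $\pi_1(Y)=1$}\label{sec:pi1}

\begin{theorem}\label{thm:pi1}
For every good pair $(A,B)$ the surface $Y$ is connected and simply connected.
\end{theorem}

We first put the surfaces $Y$ into one family. Let $\mathcal P$ be the vector space of all pairs $b=(A,B)$, and let $\mathcal I_b\subset\OO_{\Sigma_b}$ be the ideal of $\Gamma_A$. A local equation of $D$ lies in $\mathcal I_b$ and is not a zero divisor on $\Sigma_b$. Dividing by it gives a sheaf of meromorphic functions $\delta^{-1}\mathcal I_b\supset\OO_{\Sigma_b}$.

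\begin{lemma}\label{lem:family}
Each $\delta^{-1}\mathcal I_b$ is a sheaf of algebras, and the schemes $Y_b=\Spec(\delta^{-1}\mathcal I_b)$ are the fibers of a flat projective morphism $\mathcal Y\to\mathcal P$. If $b$ is good, then $Y_b$ is the normalization of $\Sigma_b$.
\end{lemma}

\begin{proof}
Let $\boldsymbol\Gamma\subset\boldsymbol\Sigma\subset Q\times\mathcal P$ be the total spaces of the families $\Gamma_A$ and $\Sigma_b$. The hypersurface $\boldsymbol\Sigma$ is flat over $\mathcal P$. It is smooth outside $\boldsymbol\Gamma$, because $B$ can be varied. The scheme $\boldsymbol\Gamma$ is the quotient of the relative Cartier divisor $\{\gamma=0\}$ by an involution. So it is Cohen--Macaulay and flat over $\mathcal P$, with fibers $\Gamma_A$. Its ideal $\mathcal I\subset\OO_{\boldsymbol\Sigma}$ is therefore a maximal Cohen--Macaulay module, flat over $\mathcal P$, and it restricts to $\mathcal I_b$ on each fiber.

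At a general point of any component of $\boldsymbol\Gamma$ the pair $b$ is good, and $\boldsymbol\Sigma$ has equation $\gamma^2=h\delta^2$ with $h\ne0$. There the normalization is $\OO+\OO\cdot\gamma/\delta=\delta^{-1}\mathcal I$. Thus $\delta^{-1}\mathcal I$ and the normalization of $\OO_{\boldsymbol\Sigma}$ agree in codimension one. Both satisfy Serre's condition $S_2$, so they are equal. We take $\mathcal Y=\Spec(\delta^{-1}\mathcal I)$. The same comparison on $\Sigma_b$ proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:complement}
We have $\pi_1(Q\setminus D)=\ZZ/2\ZZ$, and the universal cover is obtained by extracting a square root of $\delta$.
\end{lemma}

\begin{proof}
The double cover in question is the smooth affine threefold
\[
M=\{u_0v_1=x^2+1,\ u_1v_0=x^2-1\}\subset\CC^5 ,
\]
on which $-1$ acts freely with quotient $Q\setminus D$. The dense Zariski open subset $\{u_0u_1\ne0\}$ is isomorphic to $\CC\times(\CC^*)^2$, with coordinates $(x,u_0,u_1)$. So $M$ is connected, and $\pi_1(M)$ is generated by the two loops on which $u_0$, respectively $u_1$, runs around the unit circle. Up to free homotopy, these loops bound the discs
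\[
\{(i,u_0,1,-2,0):|u_0|\le1\}\quad\text{and}\quad\{(1,1,u_1,0,2):|u_1|\le1\}
\]
in $M$. Hence $\pi_1(M)=1$.
\end{proof}

We use the following form of the Lefschetz theorem.

\begin{proposition}[Goresky--MacPherson {\cite[Part II, \S\S1.1--1.2]{GM}}]\label{prop:GM}
Let $X\subset\PP^N$ be a smooth connected locally closed subvariety of dimension at least $3$, and let $H$ be a general hyperplane. Then $X\cap H$ is connected and $\pi_1(X\cap H)\to\pi_1(X)$ is an isomorphism.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pi1}]
The smooth fibers of $\mathcal Y\to\mathcal P$ lie over a Zariski open subset of $\mathcal P$, so they are all diffeomorphic. We may therefore fix $A$ and take $B$ general in $H^0(\OO_Q(2))$.

The sextics $F_{A,0}$ and $\delta^2H^0(\OO_Q(2))$ embed $Q\setminus D$ in $\PP^{14}$, and $Y^\circ=\Sigma\setminus D$ is a general hyperplane section. By Proposition~\ref{prop:GM} and Lemma~\ref{lem:complement}, $Y^\circ$ is connected and $\pi_1(Y^\circ)=\ZZ/2\ZZ$, the nontrivial cover being given by $\sqrt\delta$. The function $\delta/x^2$ vanishes simply along the curve $Y\setminus Y^\circ$ by Proposition~\ref{prop:smooth}. So a small loop around this curve generates $\pi_1(Y^\circ)$. This loop is trivial in $Y$, and $\pi_1(Y^\circ)\to\pi_1(Y)$ is surjective. Hence $\pi_1(Y)=1$.
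\end{proof}

\section{An example with $\pi_1=\ZZ/6\ZZ$}\label{sec:more}

\begin{theorem}\label{thm:Z6}
Let $A=2(u_0^3+u_1^3)$, and let $B$ be general in $W'=\langle x^2,\ u_0v_0+u_1v_1\rangle$. Then $Y/\langle\rho,\kappa\rangle$ is a numerical Campedelli surface with $\pi_1=\ZZ/6\ZZ$.
\end{theorem}

\begin{proof}
By \eqref{eq:sym} the group $\langle\rho,\kappa\rangle$ acts on $\Sigma$. The base locus of $W'$ in $Q\setminus D$ lies on the two lines
\[
x=0,\qquad u_1=\pm u_0,\qquad v_1=\mp v_0 .
\]
On these lines $F_{A,B}=\pm(u_0^6-v_0^6)$, which has simple zeros. So $\Sigma$ is smooth where it meets them, and $\Sigma\setminus D$ is smooth by Bertini's theorem. Since $x^2\in W'$, the proof of Lemma~\ref{lem:good} shows that $(A,B)$ is good and that $h$ has no zero on the finite set $\Gamma^\circ\cap\varpi\{t=1\}$.

This finite set is the fixed locus of $\kappa$ on $\Sigma$. The involution $\kappa$ preserves $\gamma$ and changes the sign of $\delta$, so it exchanges the two points of $Y$ above each fixed point. The element $\rho$ acts freely on $Y$, as in Proposition~\ref{prop:free}. Hence $\langle\rho,\kappa\rangle$ acts freely, and we conclude as in Theorem~\ref{thm:S}.
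\end{proof}

Theorems~\ref{thm:S} and~\ref{thm:Z6} prove part (1) of the main theorem, and hence part (2).

\section{Classification of the surfaces with $\pialg=\Sg$}\label{sec:class}

In this section $S$ is any numerical Campedelli surface with $\pialg(S)=\Sg$, and $Y\to S$ is the corresponding \'etale cover, with group $G=\langle\rho,\iota\rangle$. Then $q(Y)=0$, $p_g(Y)=5$ and $K_Y^2=12$. The canonical model $\overline Y$ of $Y$ is \'etale over that of $S$, so $G$ acts freely on $\overline Y$.

\begin{theorem}\label{thm:class}
There are a cubic form $A$ and a quadric $B\in W$ such that $\overline Y$ is $G$-equivariantly isomorphic to the surface $Y_{(A,B)}$ of Lemma~\ref{lem:family}.
\end{theorem}

We divide the proof into several lemmas. By the holomorphic Lefschetz formula, every nontrivial element of $G$ has trace $-1$ on $H^0(K_Y)$. After twisting by the sign character, which does not change the action on $H^0(2K_Y)$, we can therefore choose a basis $x,u_0,u_1,v_0,v_1$ of $H^0(K_Y)$ on which $G$ acts as in \eqref{eq:action}. Let $\phi$ be the canonical map of $Y$ and let $\Sigma\subset\PP^4$ be its image.

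\subsection{The canonical image}

The first lemma is an instance of \cite[Principle~1.5]{MPR}.

\begin{lemma}\label{lem:pencil}
There is no $G$-invariant pencil of curves $M$ on $Y$, without fixed part, such that $K_YM\le6$.
\end{lemma}

\begin{proof}
The index theorem would give $M^2\le3$. The base scheme is invariant and has length $M^2$, so $6$ divides $M^2$. Thus $M^2=0$. Stein factorization gives an equivariant fibration $Y\to\PP^1$ whose fibers $\Phi$ satisfy $0<K_Y\Phi\le6$. Each of $\rho$ and $\iota$ preserves some fiber and acts freely on it. So both $3$ and $2$ divide $\chi(\OO_\Phi)=-K_Y\Phi/2$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:quadric}
For a suitable choice of the basis, $\Sigma$ is a surface cut out on $Q$ by a form $F$ of degree $d\ge3$.
\end{lemma}

\begin{proof}
If $\Sigma$ were a curve, the moving part of $|K_Y|$ would be a multiple $nM$ of an invariant pencil, with $n\ge4$. This contradicts Lemma~\ref{lem:pencil}.

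The invariant quadrics in $\PP^4$ have the form $cx^2-\beta(u,v)$, with $\beta$ a symmetric bilinear form. They form a space of dimension $4$, whereas $h^0(2K_S)=3$. So one of them contains $\Sigma$.

We claim that $\Sigma$ lies neither on a singular invariant quadric nor on $\{\delta=0\}$. Otherwise, after applying one linear change to both $u$ and $v$, we have a relation $u_0v_0=x^2$ or $u_0v_1=\pm u_1v_0$. (Quadrics of rank at most $2$ cannot contain $\Sigma$.) In the first case put $f=f'=u_0/x$, and in the second put $f=u_0/u_1$ and $f'=u_0/v_0$. By the relation, $G$ acts on $f$ and on $f'$ by M\"obius transformations. The two invariant pencils $M$, $M'$ that they define satisfy $K_Y\sim M+M'+Z$ with $Z\ge0$. So $K_YM+K_YM'\le12$, contradicting Lemma~\ref{lem:pencil}.

Hence $\Sigma$ lies on a smooth invariant quadric, which we may take to be $Q$. Every surface in $Q$ is cut out by a form $F$, and $G$ acts on $F$ by a character. Its degree $d$ is at least $2$. If $d=2$, then either $F$ is a multiple of $\delta$, or $\Sigma$ lies on a pencil of invariant quadrics and hence on a singular one. Both cases were excluded above.
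\end{proof}

\begin{lemma}\label{lem:sextic}
The system $|K_Y|$ is free, $d=6$, and $\phi\colon\overline Y\to\Sigma$ is the normalization.
\end{lemma}

\begin{proof}
Resolve the base locus by blowing up $G$-orbits, say by $\sigma\colon\widetilde Y\to Y$. Write $\sigma^*K_Y=M+E$, with $M$ free and $E$ the fixed part. Both $\sigma^*K_Y$ and $E$ are pulled back from $\widetilde Y/G$. So $M^2=2d\deg\phi$ is divisible by $6$. Also $M^2\le12$, and by the index theorem equality forces $E=0$. If $d=3$, then $\omega_\Sigma=\OO_\Sigma$, so $\phi$ is not birational. Thus $M^2=12$, the system is free, and $(d,\deg\phi)$ is $(6,1)$ or $(3,2)$. In both cases $\overline Y\to\Sigma$ is finite.

Suppose that $(d,\deg\phi)=(3,2)$, and let $N$ be the normalization of $\Sigma$. Then $h^1(\OO_N)\le q(Y)=0$ and $h^2(\OO_N)=h^0(\omega_N)\le h^0(\omega_\Sigma)=1$. So $\chi(\OO_N)$ is $1$ or $2$. The fibers of $\overline Y\to N$ have at most two points, so a fixed point of $\rho$ on $N$ would give one on $\overline Y$. Hence $\rho$ acts freely on $N$, and $3$ divides $\chi(\OO_N)$. This is a contradiction.
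\end{proof}

\subsection{The double curve}

Let $\cc\subset\OO_\Sigma$ be the conductor, and let $\Gamma\subset\Sigma$ now denote the subscheme that it defines.

\begin{lemma}\label{lem:conductor}
The form $F$ is $G$-invariant and $\phi_*\OO_{\overline Y}=\delta^{-1}\cc$. Moreover $\Gamma$ is a Weil divisor on $D$, and $2\Gamma$ is the divisor of $F|_D$.
\end{lemma}

\begin{proof}
By duality, $\cc$ is isomorphic, as an ideal of $\OO_{\overline Y}$, to $\omega_{\overline Y}\otimes\phi^*\omega_\Sigma^{-1}=\phi^*\OO(-2)$. So it is generated by a section $\delta'$ of $\cc(2)\subset\OO_\Sigma(2)$, that is, by a quadratic form. This form is unique up to a scalar, so $G$ acts on it by a character. The canonical forms on $Y$ are the residues of
\[
\frac{\ell\,\delta'\,\Omega}{(u_0v_1+u_1v_0-2x^2)\,F},
\]
where $\ell$ is a linear form and $\Omega$ is the Euler form. The linear map $\iota$ has determinant $1$ and trace $1$, while the natural action of $\iota$ on $H^0(K_Y)$ has trace $-1$. Hence $\iota$ acts on $\delta'$ and on $F$ with opposite signs.

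Suppose that $\iota^*F=-F$. Along its fixed conic, $\iota$ acts as $-1$ on the normal directions in $Q$. So $\Sigma$ has odd multiplicity at a general point $p$ of the conic. But this multiplicity is the sum of the Samuel multiplicities of $\mathfrak m_p\OO_{\overline Y}$ at the points above $p$, and $\iota$ exchanges these points in pairs. This is a contradiction. Hence $F$ is invariant and we may take $\delta'=\delta$.

It follows that $\Gamma$ is a subscheme of $D$. It has no embedded or isolated points, because $\cc$ is a maximal Cohen--Macaulay module. Let $R$ be the local ring of $\Sigma$ at a generic point of $\Sigma\cap D$, and let $\widetilde R$ be its normalization. Since $R$ is Gorenstein,
\[
\operatorname{length}(R/\delta R)=\operatorname{length}(\widetilde R/\delta\widetilde R)=\operatorname{length}(\widetilde R/\cc)=2\operatorname{length}(R/\cc).
\]
This proves the last assertion.
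\end{proof}

Thus $\varpi^*F=\gamma^2$ for a form $\gamma$ of bidegree $(6,6)$ that defines $\varpi^{-1}(\Gamma)$. Near a smooth point of $D$ we have $\cc=(\gamma,\delta)$, and so
\begin{equation}\label{eq:twogen}
\phi_*\OO_{\overline Y}=\OO_\Sigma+\OO_\Sigma\cdot\gamma/\delta .
\end{equation}

\begin{lemma}\label{lem:gamma}
After rescaling $F$, we have $\gamma=s^3+s^{-3}+A(t,t^{-1})$ for a cubic form $A$.
\end{lemma}

\begin{proof}
Since $\gamma^2$ is even, $\gamma$ is even or odd. If it were even, it would come from a cubic form lying in $H^0(\cc(3))=\delta\cdot H^0(K_Y)$. Such a form vanishes on $D$. So $\gamma$ is odd.

Since $\gamma^2$ is $G$-invariant, $\gamma(\varepsilon s,t)=\gamma(s,t)$ and $\gamma(s^{-1},t)=\pm\gamma(s,t)$. So $\gamma$ involves only the monomials $s^{\pm3}$, $s^{\pm3}t^{\pm2}$, $t^{\pm1}$ and $t^{\pm3}$. In particular the nodes lie on $\Gamma$, and they are singular points of $\Sigma$. Local coordinates of $Q$ at a node pull back to functions of order $2$ at the corner. So $\gamma^2$ has order at least $4$ there, which excludes the monomials $s^{\pm3}t^{\pm2}$.

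Suppose that $\gamma(s^{-1},t)=-\gamma(s,t)$. Then $p=\varpi(1,1)$ lies on $\Sigma$, and $\iota$ fixes both $p$ and the function $\gamma/\delta$. By \eqref{eq:twogen} this function separates the points above $p$. So $\iota$ fixes them, which is impossible. Hence $\gamma=k(s^3+s^{-3})+A(t,t^{-1})$ for some $k$ and $A$.

If $k=0$, then $\Sigma$ contains the line $\varpi\{s=0\}$, which $\rho$ fixes pointwise. By \eqref{eq:twogen} there are at most two points above a general point of this line, and $\rho$ fixes them. So $k\neq0$, and we rescale to make $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The forms $F$ and $F_{A,0}$ agree on $D$. So $F-F_{A,0}=\delta E$ for a quartic form $E$ with $\rho^*E=E$ and $\iota^*E=-E$.

Work near a point of $D^\circ$. By \eqref{eq:twogen}, $(\gamma/\delta)^2\in\OO_\Sigma+\OO_\Sigma\cdot\gamma/\delta$. Hence $\gamma^2+c_1\gamma\delta+c_2\delta^2=UF$ for some holomorphic $c_1,c_2,U$. Restricting to $D$ shows that $U$ is a unit, so $F\in(\gamma,\delta)^2$. By Lemma~\ref{lem:local} the same holds for $F_{A,0}$. Therefore $\delta E\in(\gamma,\delta)^2$, and so $E\in(\gamma,\delta)$.

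Thus $\varpi^*E=\gamma\,m$ for a Laurent polynomial $m(s,t)$. The exponents of $s$ in $\varpi^*E$ lie between $-4$ and $4$, so those in $m$ lie between $-1$ and $1$. As $m$ is $\rho$-invariant, it does not depend on $s$. Then $\varpi^*E$ is $\iota$-invariant, and hence zero. So $E=\delta B$ with $B\in W$, and $F=F_{A,B}$. Finally $\cc=\mathcal I_{(A,B)}$, and Lemma~\ref{lem:conductor} gives $\overline Y=Y_{(A,B)}$.
\end{proof}

\subsection{The moduli space}

\begin{proof}[Proof of part \textup{(3)} of the main theorem]
Let $\mathcal M$ be the locus of surfaces with $\pialg=\Sg$ in the Gieseker moduli space. It is open and closed, because the fundamental group is a deformation invariant. Let $\mathcal U\subset\CC^4\times W\cong\CC^7$ be the set of $b=(A,B)$ such that $Y_b$ has only rational double points, has ample canonical class, and is acted on freely by $G$. By Lemma~\ref{lem:family} this set is open, and by Theorem~\ref{thm:S} it is not empty.

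The quotients $Y_b/G$, for $b\in\mathcal U$, form a flat family of canonical models. By simultaneous resolution, their minimal models are all diffeomorphic to the surface of Theorem~\ref{thm:S}. We obtain a morphism $\mathcal U\to\mathcal M$, and it is surjective by Theorem~\ref{thm:class}. Hence $\mathcal M$ is irreducible, and all its surfaces have $\pi_1=\Sg$.

Let $b,b'\in\mathcal U$ be good. An isomorphism $Y_b/G\cong Y_{b'}/G$ lifts to the universal covers. Every automorphism of $\Sg$ is inner, so the lift can be chosen equivariant. By Schur's lemma it is induced by a projective map $(x,u,v)\mapsto(x,Pu,Pv)$. This map preserves $Q$, the only quadric containing the canonical image. So $P$ lies in the orthogonal group $O(2)$ generated by $\kappa$ and the matrices $\theta_c=\operatorname{diag}(c,c^{-1})$. Each such $P$ takes $F_{A,B}$ to $F_{P^*A,P^*B}$, and $\Sigma_{A,B}$ determines $(A,B)$. Hence $\mathcal M$ is birational to $\CC^7/O(2)$.

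The matrix $\theta_c$ multiplies $a_1$ by $c$ and $a_2$ by $c^{-1}$. So a general orbit meets the hyperplane $\{a_1=a_2\}\cong\CC^6$ in exactly one orbit of the group $\langle\theta_{-1},\kappa\rangle\cong(\ZZ/2\ZZ)^2$. The quotient of a complex vector space by a finite abelian linear group is rational (Fischer~\cite{Fis}). Therefore $\mathcal M$ is rational of dimension $6$.
\end{proof}

\end{document}
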